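\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newcommand{\ind}{\perp\!\!\!\perp}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{What a Substitution Variable Identifies:\\ Marginal Estimands for Outcomes Truncated by Death}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When death truncates a longitudinal outcome, the while guaranteed-survival and while extended-survival estimands of Zhao, Stensrud and Wang (2026) summarize treatment effects in the whole population. Their identification theorem combines a substitution variable with three further cross-world assumptions: monotonicity, survival principal ignorability and G-Markov sufficiency. We prove a theorem that contains theirs and that dispenses with the last two assumptions when a rank condition on the observed distribution holds. We then remove monotonicity. If a sufficiently relevant continuous substitution variable changes only the location and scale of the outcomes, we determine the identified set exactly. It is a single point when monotonicity holds at the first visit alone. In that case both classes of estimands are identified for all weights, including the non-decomposable weights that were left open. With no monotonicity at all, point identification generally fails, even under an exclusion restriction.
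\end{abstract}

\section{Introduction}

Many longitudinal outcomes, such as quality of life, exist only while a participant is alive. If treatment affects survival, the survivors in the two arms are different people, and a comparison between them need not be causal. The survivor average causal effect avoids this problem by restricting attention to those who would survive under either treatment, but it then describes only a latent subgroup.

\citet{zsw} recently proposed two classes of estimands for the full population. The while guaranteed-survival estimands compare outcomes over the period in which an individual would be alive under both treatments. The while extended-survival estimands describe outcomes over the time that one treatment adds. Their Theorem~1 identifies the first class by means of a substitution variable, a baseline covariate that predicts the latent survival type. It also needs three untestable assumptions. Treatment must never shorten survival. Among treated survivors, time-varying covariates such as disease progression must carry no information on survival under control. Finally, given those covariates, the outcome of an always-survivor must carry no information on later survival. The natural question is whether a substitution variable suffices without these three assumptions.

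Our first result, Theorem~\ref{thm:mono}, removes the second and third. Instead of specifying the principal scores by assumption, we recover them from the outcomes, working backward from the last visit and solving one linear equation at each step. The no-interaction condition that we use follows from the assumptions of \citet{zsw}. The price is a rank condition on the observed distribution, which holds generically when the substitution variable has enough levels. Their theorem is a special case of ours.

Second, we show that this price cannot be avoided. Theorem~\ref{thm:nec} shows that the class of weights covered by Theorem~\ref{thm:mono} cannot be enlarged. It also shows that, under the original no-interaction condition, the rank condition is necessary for identifying the principal scores and stratum means.

Third, we drop monotonicity. Here we let a continuous substitution variable change the location and scale of the outcomes by unknown functions, which may differ between arms. Theorem~\ref{thm:set} gives the exact identified set, a convex family with at most $K^2$ parameters for $K$ visits. The question above therefore has a negative answer in general, but there is only one obstruction: each treatment causes some deaths before the first visit. If monotonicity holds at that visit, every estimand in both classes is identified, however the two potential survival times are ordered afterward.

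Section~\ref{sec:prelim} fixes notation and reviews earlier work. Section~\ref{sec:mono} treats identification and estimation under monotonicity, and Section~\ref{sec:nonmono} treats identification without it. Section~\ref{sec:disc} discusses limitations. Proofs are in the Supplementary Material.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic setup}

A binary treatment $Z$ is assigned at baseline, and visits are indexed by $r=1,\ldots,K$. The baseline covariates $L^0=(A,X)$ include the baseline outcome $Y^0$, and $A$ is the substitution variable. Under treatment $z$, let $T(z)\in\{0,\ldots,K\}$ be the last visit at which the individual is alive, and put $S^r(z)=\I\{T(z)\ge r\}$. For $1\le r\le T(z)$ there are a covariate $L^r(z)$ and a real outcome $Y^r(z)$. Outcomes have finite means, and $Y^0(z)=Y^0$. Overbars denote histories from visit~1. Put
\[
W(z)=\bigl(T(z),\,\bar L^{T(z)}(z),\,\bar Y^{T(z)}(z)\bigr).
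\]
We observe $(L^0,Z,W(Z))$, and we omit the argument $Z$ from observed variables.

\begin{assumption}[Ignorability and positivity]\label{a:ign}
$Z\ind\{W(0),W(1)\}\mid L^0$, and $e(L^0):=\Pr(Z=1\mid L^0)\in(0,1)$ almost surely.
\end{assumption}

From now on, every assumption, function and estimand is conditional on $X=x$, and $x$ is suppressed. Identified quantities can then be averaged over $X$. Equalities between functions hold almost everywhere. A quantity is \emph{identified} at a law $P$ if it has the same value at every law in the model that has the same observed distribution as $P$.

\subsection{Full-population estimands}

For fixed weights $w_t^r$, $0\le r\le t\le K$, the while guaranteed-survival estimands are
\[
\mu(z)=\E\Bigl[\sum_{r=0}^{T(0)\wedge T(1)}w^r_{T(0)\wedge T(1)}Y^r(z)\Bigr],
\qquad \Delta^{\rm gua}=\mu(1)-\mu(0).
\]
Table~\ref{tab:w} lists the four weighting schemes of \citet{zsw}. For fixed weights $\phi^r_{t,s}$, the while extended-survival estimand is
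\[
\mu^{\rm ext}=\E\Bigl[\I\{T(1)>T(0)\}\sum_{r=T(0)}^{T(1)}\phi^r_{T(0),T(1)}Y^r(1)
-\I\{T(0)>T(1)\}\sum_{r=T(1)}^{T(0)}\phi^r_{T(1),T(0)}Y^r(0)\Bigr].
\]
For the weights that they call \emph{decomposable}, monotonicity gives
\begin{equation}\label{eq:decomp}
\mu^{\rm ext}=\E\Bigl[\sum_{r=0}^{T(1)}w^r_{T(1)}Y^r(1)\Bigr]-\mu(1)
\end{equation}
with suitable $w$, and the first term is identified by Assumption~\ref{a:ign}. The average weight $\phi^r_{t,s}=\I(r>t)/(s-t)$ is not decomposable, and their results do not cover it.

\subsection{The substitution variable approach}

Write $l$ for a value of $\bar L^r$, and define the observed functions
\begin{gather*}
\mathcal E^r(l,z,a)=\E(Y^r\mid S^r=1,\bar L^r=l,Z=z,A=a),\\
D^r(l,a)=\mathcal E^r(l,1,a)-\mathcal E^r(l,0,a),\qquad
\rho^r(a)=\frac{\Pr(S^r=1\mid Z=0,A=a)}{\Pr(S^r=1\mid Z=1,A=a)}.
\end{gather*}

\begin{assumption}[Monotonicity and overlap]\label{a:mono}
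$T(1)\ge T(0)$ almost surely. For each $r$, the conditional density $p_{\bar L^r,S^r\mid Z,A}(l,1\mid z,a)$ is positive for all $z$, all $a$ and all $l$ in the set $\bar{\mathcal L}^r$ of histories of survivors.
\end{assumption}

Theorem~1 of \citet{zsw} identifies $\mu(0)$ and $\mu(1)$ under a version of Assumption~\ref{a:ign}, Assumption~\ref{a:mono}, and the following conditions at each visit $r$.
\begin{itemize}
\item[(SPI)] \emph{Survival principal ignorability:} $S^r(0)\ind\bar L^r(1)\mid S^r(1)=1,A$.
\item[(GM)] \emph{G-Markov sufficiency:} $Y^r\ind\{T(0),T(1)\}\mid S^r(0)=1,\bar L^r,Z=1,A$.
\item[(NI)] \emph{No interaction:} $\E\{Y^r\mid S^r=1,S^r(0),\bar L^r,Z=1,A\}-\mathcal E^r(\bar L^r,0,A)$ does not depend on $A$.
\item[(R)] \emph{Relevance:} $\rho^r$ is not constant.
\end{itemize}

\subsection{Related work}

Substitution variables for a single visit are due to \citet{ding2011} and \citet{wang2017}. When the principal scores are known, the means in several strata can be recovered from a rank condition \citep{jiang2021,luo2023}, and the last step of Theorem~\ref{thm:mono} uses that idea. Our equation for the scores themselves resembles the proxy equations of \citet{miao2018}, with the outcome serving as the proxy.

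Departures from monotonicity have mostly been handled with parametric mixtures \citep{zhang2009} or sensitivity parameters \citep{wang2017,barnatchez2026}. The closest result to Theorem~\ref{thm:set} is that of \citet{jiang2016}. They obtain local identifiability without monotonicity from three or more trials, for a binary intermediate variable and an untruncated binary outcome, when the trial label satisfies an exclusion restriction. \citet{wu2025} and \citet{shahn2025} identify a joint law of potential outcomes by assuming that the transition law between them is invariant across trials or covariate levels. We make no such assumption on $T(0)$ and $T(1)$.

A mixture whose weights, but not components, vary with a covariate is determined up to a change of basis \citep{henry2014}. We extend this fact to unknown changes of location and scale, and then compare the changes of basis in the two arms. \citet{kitamura2018} study covariate-dependent location shifts in mixtures under different conditions. The irreducibility condition in Corollary~\ref{cor}(c) is taken from \citet{blanchard2010}; see also \citet{jochmans2017}.

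\section{Identification and estimation under monotonicity}\label{sec:mono}

\subsection{Identification}

Set $w^r_{r-1}=0$. Under monotonicity, summation by parts gives
\begin{equation}\label{eq:parts}
\mu(z)=\sum_{r=0}^K\sum_{t=r}^K(w_t^r-w_{t-1}^r)\,\E\{S^t(0)Y^r(z)\}.
\end{equation}
Only the visits $t$ at which the weight changes matter. For each $r\ge1$ we therefore fix a set $J^r\subseteq\{r+1,\ldots,K\}$ and put $J^r_+=\{r\}\cup J^r$. The weights are \emph{adapted} if $w^r_t=w^r_{t-1}$ whenever $1\le r<t$ and $t\notin J^r$. With $J^r=\{r+1,\ldots,K\}$, all weights are adapted.

\begin{table}[htbp]
\centering
\caption{Weights for $1\le r\le t$, with visit times $\tau_r$, and the smallest sets $J^r$ for $r<K$}\label{tab:w}
\begin{tabular}{lll}
\toprule
Type & $w_t^r$ & $J^r$\\
\midrule
Cumulative & $1$ & $\emptyset$\\
Exit time & $\I(r=t)$ & $\{r+1\}$\\
AUC-based & $(\tau_{(r+1)\wedge t}-\tau_{r-1})/2$ & $\{r+1\}$\\
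Average & $1/(t+1)$ & $\{r+1,\ldots,K\}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{assumption}[No interaction]\label{a:ni}
For each $r$ there are functions $\alpha^r$ and $\beta^r_t$ such that
\begin{multline*}
\E\bigl\{Y^r\mid S^r=1,(S^t(0))_{t\in J^r_+},\bar L^r=l,Z=1,A=a\bigr\}\\
=\mathcal E^r(l,0,a)+\alpha^r(l)+\sum_{t\in J^r_+}\beta_t^r(l)S^t(0).
\end{multline*}
\end{assumption}

The indicators $S^t(0)$ are nested, so linearity in them is no restriction. The assumption says only that the coefficients do not depend on $a$. For $J^r=\emptyset$ it is exactly (NI), and for every $J^r$ it follows from (NI) and (GM). Unlike (GM), it allows the outcome to predict later survival under either treatment.

For $t\ge r$, define the principal scores
\[
\pi^r_t(l,a)=\Pr\{S^t(0)=1\mid S^r=1,\bar L^r=l,Z=1,A=a\}.
\]

\begin{lemma}\label{lem:eq}
Under Assumptions~\ref{a:ign}--\ref{a:ni},
\begin{align}
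\pi^r_t(l,a)&=\E\{S^t\pi^t_t(\bar L^t,A)\mid S^r=1,\bar L^r=l,Z=1,A=a\},\quad t>r,\label{eq:back}\\
\rho^r(a)&=\E\{\pi^r_r(\bar L^r,A)\mid S^r=1,Z=1,A=a\},\label{eq:cal}\\
D^r(l,a)&=\alpha^r(l)+\sum_{t\in J^r_+}\beta^r_t(l)\pi^r_t(l,a).\label{eq:mix}
\end{align}
\end{lemma}

Equation \eqref{eq:mix} is usually solved for the coefficients, with the scores known. We first read it in the other direction. If $\beta^r_r(l)\neq0$, it says that $\pi^r_r(l,a)=c(l)^\top B^r(l,a)$ for some vector $c(l)$, where
\[
B^r(l,a)=\bigl(1,\ D^r(l,a),\ (\pi^r_t(l,a))_{t\in J^r}\bigr)^\top .
\]
By \eqref{eq:back}, $B^r$ is known once the later visits have been treated. Then \eqref{eq:cal} becomes a linear equation for $c$:
\begin{equation}\label{eq:lin}
\E\{c(\bar L^r)^\top B^r(\bar L^r,A)\mid S^r=1,Z=1,A=a\}=\rho^r(a).
\end{equation}

\begin{assumption}[Relevance]\label{a:rel}
At each visit $r$, at least one of the following holds.
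\begin{itemize}
\item[(a)] For almost every $l$, the components of $B^r(l,\cdot)$ are linearly independent. Moreover, zero is the only bounded function of the form $c(l)^\top B^r(l,a)$ whose conditional mean given $S^r=1$, $Z=1$ and $A$ vanishes.
\item[(b)] (SPI) holds at visit $r$, and for almost every $l$ the functions $1$ and $\pi^r_t(l,\cdot)$, $t\in J^r_+$, are linearly independent.
\end{itemize}
\end{assumption}

Alternative (a) is the new one. By the recursion, it is a condition on the observed distribution. For finite-valued $A$ and $\bar L^r$ it says that the matrix of the system \eqref{eq:lin} has full column rank.

\begin{theorem}\label{thm:mono}
Under Assumptions~\ref{a:ign}--\ref{a:rel}, all the functions $\pi^r_t$, $\alpha^r$ and $\beta^r_t$ are identified. For $r\ge1$ and $t\in J^r_+$,
\begin{equation}\label{eq:main}
\E\{S^t(0)Y^r(1)\}=\E\Bigl[\frac{ZS^r}{e(L^0)}\Bigl\{\bigl(\mathcal E^r(\bar L^r,0,A)+\alpha^r\bigr)\pi^r_t+\sum_{u\in J^r_+}\beta^r_u\,\pi^r_{t\vee u}\Bigr\}\Bigr],
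\end{equation}
where the functions are evaluated at $(\bar L^r,A)$. Hence $\mu(0)$, $\mu(1)$ and the estimand \eqref{eq:decomp} are identified for all adapted weights. If (GM) also holds, then \eqref{eq:main} holds for all $t\ge r$, and the weights may be arbitrary.
\end{theorem}

\begin{remark}[Relation to the earlier theorem]\label{rem:contain}
With $J^r=\emptyset$, Assumption~\ref{a:ni} is (NI), and Assumption~\ref{a:rel}(b) is (SPI) together with (R). The last sentence of Theorem~\ref{thm:mono} then gives Theorem~1 of \citet{zsw}; the proof shows that their weaker form of ignorability suffices. Under alternative (a), neither (SPI) nor (GM) is needed. Both then have testable consequences, namely $\pi^r_r=\rho^r$ and $\beta^r_t=0$ for $t\in J^r$.
\end{remark}

To interpret alternative (a), classify the treated survivors at visit $r$ by $\bar L^r$ and $(S^t(0))_{t\in J^r_+}$. This gives $N^r=(|J^r|+2)|\bar{\mathcal L}^r|$ cells.

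\begin{prop}\label{prop:gen}
Suppose that Assumptions~\ref{a:ign}--\ref{a:ni} hold and that $A$ and $\bar L^r$ are finite-valued. Then Assumption~\ref{a:rel}(a) holds at visit $r$ if and only if $\beta^r_r(l)\ne0$ for every $l$ and the $N^r$ cell probabilities are linearly independent functions of $a$. If $A$ has at least $N^r$ levels, the second condition holds for Lebesgue-almost every table of cell probabilities.
\end{prop}

\begin{example}[Informative progression]
Take $K=1$, $Y^0=0$, $w^1_1=1$, a binary $L^1$, and $A$ uniform on $\{1,2,3,4\}$. Given $A=a$, let $T(0)=T(1)=0$ with probability $0.2$. Otherwise $T(1)=1$, and $(L^1(1),S^1(0))$ takes the following values with the probabilities shown.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$a$ & $(0,1)$ & $(0,0)$ & $(1,1)$ & $(1,0)$\\
\midrule
1 & 0.3 & 0.1 & 0.1 & 0.3\\
2 & 0.3 & 0.1 & 0.2 & 0.2\\
3 & 0.2 & 0.2 & 0.1 & 0.3\\
4 & 0.3 & 0.3 & 0.1 & 0.1\\
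\bottomrule
\end{tabular}
\end{center}
Let $Y^1(1)$ equal $L^1(1)+S^1(0)-1$ plus independent centered noise. For always-survivors, let $L^1(0)=L^1(1)$ and $Y^1(0)=Y^1(1)$. The table is nonsingular and $\beta^1_1=1$, so Theorem~\ref{thm:mono} returns the true value $\Delta^{\rm gua}=0$. Condition (SPI) fails. The formula that assumes it, applied with levels $1$ and $3$, gives treated always-survivor means $3/4$ and $1/4$ at $l=0$ and $l=1$, in place of $0$ and $1$. It returns $\Delta^{\rm gua}=7/80$.
\end{example}

\subsection{Necessity of the conditions}

Call a law \emph{regular} if it has the following three properties. First, $A$ and the covariates are finite-valued, and each history in $\bar{\mathcal L}^r$ extends to one in $\bar{\mathcal L}^K$. Second, given $T(1)=K$ and any values of $\bar L^K(1)$ and $A$, the variables $1,Y^1(1),\ldots,Y^K(1)$ are linearly independent. Third, for some $\eta>0$ and all $t$, we have $\Pr\{T(0)=t\mid W(1),A\}\ge\eta$ on $\{T(1)=K\}$.

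\begin{theorem}\label{thm:nec}
Let $P$ be a regular law.
\begin{itemize}
\item[(a)] In the model defined by Assumptions~\ref{a:ign}--\ref{a:rel}, $\mu(1)$ is identified at $P$ if and only if the weights are adapted. The same is true if (SPI) is added to the model.
\item[(b)] Let all the sets $J^1,\ldots,J^K$ be empty, and let $|\bar{\mathcal L}^r|\ge2$. In the model defined by Assumptions~\ref{a:ign}--\ref{a:ni}, the score $\pi^r_r$ and the treated always-survivor mean $\mathcal E^r(l,0,a)+\alpha^r(l)+\beta^r_r(l)$ are both identified at $P$ if and only if Assumption~\ref{a:rel}(a) holds at visit $r$.
\end{itemize}
\end{theorem}

\begin{remark}[Non-decomposable weights]\label{rem:avg}
The assumptions of \citet{zsw} do not identify $\mu^{\rm ext}$ under the average weight. Take $K=2$, no time-varying covariates and $Y^r\equiv1$, so that $\mu^{\rm ext}=\Pr\{T(1)>T(0)\}$. Choose a binary $A$ and positive probabilities for the six monotone values of $(T(0),T(1))$ such that (R) holds. At each level of $A$, move mass $\epsilon$ from each of $(0,1)$ and $(1,2)$ to each of $(0,2)$ and $(1,1)$. The assumptions and the observed distribution are preserved, while $\mu^{\rm ext}$ falls by $\epsilon$.
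\end{remark}

\subsection{Estimation}

Suppose that $L^0$ and the covariates are finite-valued. Replace observed conditional means and probabilities by their sample versions. For $r=K,\ldots,1$, compute \eqref{eq:back}, solve \eqref{eq:lin} by least squares over the levels of $A$, and set $\widehat\pi^r_r=\widehat c^{\,\top}\widehat B^r$. Then fit \eqref{eq:mix} by least squares for each $l$, and substitute into \eqref{eq:main} and \eqref{eq:parts}. The terms of \eqref{eq:parts} with $z=0$ or $r=0$ are inverse probability weighted means in the control arm.

\begin{prop}\label{prop:est}
Suppose that Assumptions~\ref{a:ign}--\ref{a:ni} hold, that Assumption~\ref{a:rel}(a) holds at every visit, and that the outcomes have finite variances. For adapted weights and $n$ independent observations, this estimator of $(\mu(0),\mu(1))$ is $\sqrt n$-consistent and asymptotically normal.
\end{prop}

\section{Identification without monotonicity}\label{sec:nonmono}

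We now discard Assumptions~\ref{a:mono}--\ref{a:rel}. In this section the time-varying covariates are finite-valued or absent.

\subsection{A location--scale substitution variable}

Call $G=(T(0),T(1))$ the \emph{type}. Write $g=(g_0,g_1)$ for its values and $\mathcal G$ for its support. Let $H(z)=\bar L^{T(z)}(z)$, and let $\mathcal H_z(u)$ be the support of $H(z)$ given $T(z)=u$. For $u=0$ it contains only the empty history $\varnothing$. Put
\[
p(g\mid a)=\Pr(G=g\mid A=a),\qquad p_z(g,h\mid a)=\Pr\{G=g,H(z)=h\mid A=a\}.
\]
Let $Q_z$ be the law of $(A,G,W(z))$, and let $Q=(Q_0,Q_1)$. For all weights, $\mu(z)$ and $\mu^{\rm ext}$ are linear functionals of $Q$.

\begin{assumption}[Location--scale substitution]\label{a:ls}
For $z=0,1$ and $1\le r\le T(z)$,
\[
Y^r(z)=b^r_z\{T(z),H(z),A\}+\sigma^r_z\{T(z),H(z),A\}\,\varepsilon^r(z),
\qquad \bar\varepsilon(z)\ind A\mid G,H(z),
\]
where $\bar\varepsilon(z)=(\varepsilon^r(z))_{1\le r\le T(z)}$, and $b^r_z$ and $\sigma^r_z>0$ are unknown measurable functions. The errors and the variables $b^r_z(u,h,A)$ and $\sigma^r_z(u,h,A)$ have finite means. Given $\{T(z),H(z),A\}$, no $Y^r(z)$ is constant.
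\end{assumption}

The effect of $A$ on location and scale may thus depend on the arm, the visit, the survival time in that arm and the covariate history. It may not depend on the survival time in the other arm. Unlike (NI), this restricts distributions and not only means, but it allows $A$ to modify the treatment effect. Let $F_z(g,h)$ be the law of $\bar\varepsilon(z)$ given $G=g$ and $H(z)=h$. No parametric form is imposed on it.

\begin{assumption}[Relevance of the outcomes and of $A$]\label{a:rel2}
\leavevmode
\begin{itemize}
\item[(i)] For all $z$, $u\ge1$ and $h\in\mathcal H_z(u)$, the laws $F_z(g,h)$ with $g\in\mathcal G$ and $g_z=u$ are linearly independent.
\item[(ii)] If $\E[f_1\{G,H(1)\}\mid A]=\E[f_0\{G,H(0)\}\mid A]$ with positive probability, then $f_1(g,h)=f_0(g,h')$ for all $g\in\mathcal G$, $h\in\mathcal H_1(g_1)$ and $h'\in\mathcal H_0(g_0)$.
\end{itemize}
\end{assumption}

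Part (ii) says that, on any set of values of $A$ with positive probability, the only linear relations among the functions $p_z(g,h\mid\cdot)$ are those forced by $\sum_hp_1(g,h\mid\cdot)=\sum_hp_0(g,h\mid\cdot)$. When there are at least two types, it requires $A$ to have no atoms.

\begin{example}[Multinomial logit]\label{ex:logit}
Fix any $\mathcal G$ and let $A$ be uniform on $(0,1)$. Give each triple $(g,h,h')$ in (ii) a conditional probability proportional to $\exp(\zeta+\xi a)$, with a different slope $\xi$ for each triple. A nontrivial combination of these exponentials has finitely many zeros, so (ii) holds. Part (i) holds, for instance, if the $F_z(g,h)$ are normal with identity covariance and distinct means.
\end{example}

The next lemma lets us remove the unknown functions $b$ and $\sigma$. Let $\Gamma_u$ be the group of maps $y\mapsto(b_1+\sigma_1y_1,\ldots,b_u+\sigma_uy_u)$ with all $\sigma_i>0$, acting on measures by taking images. A probability measure on $\mathbb R^u$ is \emph{nondegenerate} if none of its coordinate marginals is a point mass.

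\begin{lemma}\label{lem:rigid}
Let $V$ and $V'$ be finite-dimensional spaces of finite signed measures on $\mathbb R^u$.
\begin{itemize}
\item[(a)] At most countably many $\gamma\in\Gamma_u$ map some nondegenerate probability measure in $V$ into $V'$.
\item[(b)] If $V$ contains a nondegenerate probability measure and $\gamma V=V$, then $\gamma$ is the identity.
\end{itemize}
\end{lemma}

\subsection{The identified set}

For $g=(t,s)$, write $g^{[0]}=(t,0)$ and $g^{[1]}=(0,s)$. Define
\[
\mathcal R=\{g\in\mathcal G:\ g_0,g_1\ge1\ \text{and}\ g^{[0]},\,g^{[1]},\,(0,0)\in\mathcal G\}.
\]
Two individuals of types $(t,0)$ and $(0,s)$ can exchange their control-arm records. They then have types $(0,0)$ and $(t,s)$, and neither arm of the trial changes. We show that such exchanges account for all of the ambiguity.

For $\theta\in(-1,\infty)^{\mathcal R}$ and $g\in\mathcal R$, put
\begin{equation}\label{eq:th1}
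p^\theta_z(g,h\mid a)=(1+\theta_g)p_z(g,h\mid a),\qquad
F^\theta_z(g,h)=\frac{F_z(g,h)+\theta_gF_z(g^{[z]},h)}{1+\theta_g}.
\end{equation}
For a type $k$ with $k_z\ge1$ and $k_{1-z}=0$, put
\begin{equation}\label{eq:th2}
p^\theta_z(k,h\mid a)=p_z(k,h\mid a)-\sum_{g\in\mathcal R:\,g^{[z]}=k}\theta_g\,p_z(g,h\mid a),
\end{equation}
and let $p^\theta_{1-z}(k,\varnothing\mid a)$ be the sum of \eqref{eq:th2} over $h$. Finally, put
\begin{equation}\label{eq:th3}
p^\theta_z((0,0),\varnothing\mid a)=p((0,0)\mid a)+\sum_{g\in\mathcal R}\theta_g\,p(g\mid a).
\end{equation}
Leave all other $p_z$ and $F_z$ unchanged, as well as $b$, $\sigma$ and the law of $A$. Let $\Theta$ be the set of $\theta$ for which all the $p^\theta_z$ and $F^\theta_z$ are nonnegative. It contains $0$ and is convex, being defined by linear inequalities. For $\theta\in\Theta$, let $Q^\theta$ be the resulting pair of laws.

\begin{theorem}\label{thm:set}
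In the model defined by Assumptions~\ref{a:ign}, \ref{a:ls} and~\ref{a:rel2}, the support $\mathcal G$ is identified, and the identified set for $Q$ at any law $P$ is exactly
\[
\{Q^\theta:\theta\in\Theta\}.
\]
The set does not grow if we also admit laws that satisfy only Assumptions~\ref{a:ign} and~\ref{a:ls} and whose types lie in $\mathcal G$. All the estimands $\mu(z)$ and $\mu^{\rm ext}$ are affine in $\theta$. In particular,
\begin{equation}\label{eq:slope}
\Delta^{\rm gua}(Q^\theta)=\Delta^{\rm gua}(Q)+\sum_{g\in\mathcal R}\theta_g\kappa_g,
\end{equation}
where, for $g=(t,s)$ and $m^r_z(u,h,a)=\E\{Y^r(z)\mid T(z)=u,T(1-z)=0,H(z)=h,A=a\}$,
\[
\kappa_g=\E\Bigl[\I(G=g)\sum_{r=1}^{t\wedge s}w^r_{t\wedge s}\bigl\{m^r_1(s,H(1),A)-m^r_0(t,H(0),A)\bigr\}\Bigr].
\]
\end{theorem}

The sharp bounds on each estimand are therefore the infimum and supremum over $\Theta$ of an affine function of at most $K^2$ variables. Any law in the model that reproduces the observed distribution can serve as the base point $P$.

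\subsection{Point identification}

Call a law \emph{irreducible} if, for each $g\in\mathcal R$, there are $z$ and $h$ such that $F_z(g,h)\ge\epsilon F_z(g^{[z]},h)$ holds for no $\epsilon>0$. The normal laws in Example~\ref{ex:logit} have this property, because their density ratios have infimum zero.

\begin{corollary}\label{cor}
Suppose that Assumptions~\ref{a:ign}, \ref{a:ls} and~\ref{a:rel2} hold.
\begin{itemize}
\item[(a)] If $\mathcal R=\emptyset$, then $Q$ is identified. Hence the joint law of $T(0)$ and $T(1)$ is identified, and so are $\mu(0)$, $\mu(1)$ and $\mu^{\rm ext}$ for all weights. This applies whenever $S^1(1)\ge S^1(0)$ almost surely, or $S^1(0)\ge S^1(1)$ almost surely.
\item[(b)] Suppose that $\mathcal R\ne\emptyset$ and that the functions $p_z(g,h\mid\cdot)$, for $g\in\mathcal G$ and $h\in\mathcal H_z(g_z)$, are bounded away from zero. Then the law of $G$ is not identified, and $\Delta^{\rm gua}$ is identified if and only if $\kappa_g=0$ for all $g\in\mathcal R$.
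\item[(c)] In the submodel of irreducible laws, $Q$ is identified without any monotonicity.
\end{itemize}
\end{corollary}

Part (a) covers the average weight of Remark~\ref{rem:avg}. Part (b) shows that a substitution variable alone is not enough. Take Example~\ref{ex:logit} with $\mathcal G=\{0,\ldots,K\}^2$, $b=0$ and $\sigma=1$, so that $A$ satisfies an exclusion restriction. If $w^r_t\ne0$ for some $r\ge1$, then $\kappa_{(t,t)}$ is a nonzero linear function of the normal means. For almost every choice of those means, $\Delta^{\rm gua}$ is not identified in the model of Theorem~\ref{thm:set}.

\begin{remark}[Discrete substitution variables]\label{rem:disc}
If $b$ and $\sigma$ are known, as under an exclusion restriction, then ``with positive probability'' in Assumption~\ref{a:rel2}(ii) may be replaced by ``almost surely''. Theorem~\ref{thm:set} and Corollary~\ref{cor} remain true, and $A$ may be discrete.
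\end{remark}

\section{Discussion}\label{sec:disc}

Survival principal ignorability and G-Markov sufficiency require the measurements taken during follow-up to be uninformative about parts of the latent survival type. With a sufficiently rich substitution variable, informative measurements can instead be used to learn that type. In the location--scale model, ambiguity arises only through individuals who die before any outcome is recorded. If the first assessment is early enough that nobody in one arm dies before it, the condition of Corollary~\ref{cor}(a) holds automatically.

The results have limits. Assumptions~\ref{a:ni} and~\ref{a:ls} are still cross-world, and irreducibility cannot be confirmed from data. Theorem~\ref{thm:mono} contains the earlier theorem, but the model of Theorem~\ref{thm:set} is not nested with the earlier model. In particular, it needs the outcome laws to differ between types. The number $N^r$ grows quickly with the covariate history, and the linear systems may be poorly conditioned. We have given an estimator only for the finite case of Theorem~\ref{thm:mono}, and have not studied its finite-sample behavior. Estimation in the location--scale model remains open.

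\clearpage
\begin{center}{\Large\bfseries Supplementary Material}\end{center}

\section*{S1: Technical details for Section~\ref{sec:mono}}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
On $\{Z=1\}$, monotonicity gives $S^t(0)=S^tS^t(0)$. Conditioning on $S^t$ and, when $S^t=1$, on $\bar L^t$ yields \eqref{eq:back}. The right side of \eqref{eq:cal} equals
\[
\Pr\{S^r(0)=1\mid Z=1,A=a\}\big/\Pr(S^r=1\mid Z=1,A=a),
\]
which is $\rho^r(a)$ because $Z\ind T(0)\mid A$. Averaging Assumption~\ref{a:ni} over $(S^t(0))_{t\in J^r_+}$ gives \eqref{eq:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Take two laws in the model with the same observed distribution. We show by backward induction on $r$ that their scores and coefficients agree. Suppose that $\pi^t_t$ agrees for all $t>r$, which is vacuous for $r=K$. By \eqref{eq:back}, so does $\pi^r_t$ for $t>r$. The laws therefore have the same $B^r$, and Assumption~\ref{a:rel}(a) holds at visit $r$ for both or for neither.

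Suppose that it holds for both. Under either law, $\beta^r_r(l)\ne0$ for almost every $l$, since otherwise \eqref{eq:mix} would be a linear relation among the components of $B^r(l,\cdot)$. Hence
\[
\pi^r_r(l,a)=\frac{D^r(l,a)-\alpha^r(l)-\sum_{t\in J^r}\beta^r_t(l)\pi^r_t(l,a)}{\beta^r_r(l)} .
\]
The difference between the two scores is thus of the form $c(l)^\top B^r(l,a)$. It is bounded by one, and its conditional mean vanishes by \eqref{eq:cal}. So it is zero. Moreover, the span of the $|J^r|+2$ functions $1$ and $\pi^r_t(l,\cdot)$, $t\in J^r_+$, contains the $|J^r|+2$ independent components of $B^r(l,\cdot)$. These functions are therefore linearly independent.

If (a) holds for neither law, both satisfy (b). Then $\pi^r_r$ does not depend on $l$, so it equals $\rho^r$ by \eqref{eq:cal}. The same linear independence now holds by assumption. In either case, \eqref{eq:mix} determines $\alpha^r$ and $\beta^r_t$. This completes the induction.

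By ignorability, for $t\ge r$,
\begin{equation}\label{eq:ign}
\E\{S^t(0)Y^r(z)\mid A\}=\E\{S^t(0)Y^r\mid Z=z,A\}.
\end{equation}
For $t\in J^r_+$, multiply the identity in Assumption~\ref{a:ni} by $S^t(0)$ and use $S^t(0)S^u(0)=S^{t\vee u}(0)$. It follows that the braces in \eqref{eq:main} equal $\E\{S^t(0)Y^r\mid S^r=1,\bar L^r,Z=1,A\}$. With \eqref{eq:ign}, this proves \eqref{eq:main}. Under (GM), the conditional mean in Assumption~\ref{a:ni} is unchanged on $\{S^r(0)=1\}$ by further conditioning on $T(0)$. The same calculation then applies to every $t\ge r$.

If $z=0$ or $r=0$, then \eqref{eq:ign} for the control arm gives
\[
\E\{S^t(0)Y^r(z)\}=\E\bigl[(1-Z)S^tY^r/\{1-e(L^0)\}\bigr].
\]
Thus every term of \eqref{eq:parts} with a nonzero coefficient is identified.

Finally, we justify Remark~\ref{rem:contain}. To identify $\mu(z)$ we used ignorability only through $Z\ind T(0)\mid A$ and \eqref{eq:ign}. Both follow from the conditions $Z\ind\{T(0),\bar L^r(z)\}\mid A$ and $Z\ind Y^r(z)\mid T(0)=t,\bar L^r(z),A$ for $t\ge r$, which are part of Assumption~4 of \citet{zsw}.
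\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Let $q(l\mid a)=\Pr(\bar L^r=l\mid S^r=1,Z=1,A=a)>0$. Assumption~\ref{a:rel}(a) says that the $N^r$ components of the vectors $q(l\mid\cdot)B^r(l,\cdot)$ are linearly independent functions of $a$. By \eqref{eq:mix}, this fails if some $\beta^r_r(l)=0$. Otherwise these components are an invertible linear transformation of the functions $q(l\mid\cdot)$ and $q(l\mid\cdot)\pi^r_t(l,\cdot)$, $t\in J^r_+$, which are cumulative sums of the cell probabilities. This proves the equivalence.

If $A$ has at least $N^r$ levels, a maximal minor of the table is a polynomial on a product of simplices. It is nonzero when the chosen $N^r$ levels put unit mass on distinct cells, so its zero set is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Sufficiency follows from the proof of Theorem~\ref{thm:mono}. In part (b), the step at visit $r$ uses no later visit, because $J^r=\emptyset$.

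For necessity we perturb $P$. Fix $t\ge1$. Let $\psi$ be a function of $(W(1),A)$ that vanishes unless $T(1)=K$, with $|\psi|\le\eta$ and $\E(\psi\mid A)=0$. Keep the law of $(A,W(1))$. Add $\psi$ to $\Pr\{T(0)=t\mid W(1),A\}$ and subtract it from $\Pr\{T(0)=t-1\mid W(1),A\}$. Draw $W(0)$ from its original law given $(T(0),A)$, and $Z$ from its original law given $A$.

The law of $T(0)$ given $A$ is unchanged. So the observed distribution is unchanged, and Assumptions~\ref{a:ign} and~\ref{a:mono} hold. The probability $\Pr\{S^u(0)=1\mid W(1),A\}$ increases by $\psi$ for $u=t$ and is unchanged for $u\ne t$. Given the observed distribution, Assumption~\ref{a:ni} at a visit $j$ involves only
\begin{equation}\label{eq:mom}
\pi^j_u\quad\text{and}\quad \E\{S^u(0)Y^j\mid S^j=1,\bar L^j,Z=1,A\},\qquad u\in J^j_+ .
\end{equation}

Put $U_0=1$ and $U_j=Y^j(1)$ for $j\ge1$. There are bounded functions $\psi_0,\ldots,\psi_K$, vanishing unless $T(1)=K$, such that
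\[
\E\{\psi_iU_j\mid T(1)=K,\bar L^K(1),A\}=\I(i=j).
\]
Indeed, in each of the finitely many conditioning cells, the linear map $\psi\mapsto(\E\psi U_j)_j$ from bounded functions to $\mathbb R^{K+1}$ is onto. Otherwise a vector orthogonal to its range would give a linear relation among the $U_j$.

(a) Suppose that $w^r_t\ne w^r_{t-1}$, where $1\le r<t$ and $t\notin J^r$. Perturb at $t$ with $\psi=\epsilon\psi_r$ for small $\epsilon\neq0$. No score changes, and no mean in \eqref{eq:mom} changes, because $t\notin J^r_+$. Thus Assumptions~\ref{a:ni} and~\ref{a:rel} are preserved, as is (SPI) if it holds. By \eqref{eq:parts}, $\mu(1)$ changes by $\epsilon(w^r_t-w^r_{t-1})\Pr\{T(1)=K\}\ne0$.

(b) Write $\pi,\alpha,\beta,\mathcal E$ for $\pi^r_r,\alpha^r,\beta^r_r,\mathcal E^r(\cdot,0,\cdot)$. Regularity gives $0<\pi<1$. We first show that every solution $(\pi',\alpha',\beta')$ of \eqref{eq:cal} and \eqref{eq:mix} close to $(\pi,\alpha,\beta)$ arises from a law in the model with the same observed distribution. Put
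\[
d_0=\pi'-\pi,\qquad d_1=\pi'(\mathcal E+\alpha'+\beta')-\pi(\mathcal E+\alpha+\beta),
\]
evaluate these at $(\bar L^r(1),A)$, and perturb at $t=r$ with
\[
\psi=\frac{d_0\psi_0+d_1\psi_r}{\Pr\{T(1)=K\mid S^r(1)=1,\bar L^r(1),A\}}.
\]
This function is small, and $\E(\psi\mid A)=0$ by \eqref{eq:cal}. The new score is $\pi'$, and the new mean for $S^r(0)=1$ is $\mathcal E+\alpha'+\beta'$. By \eqref{eq:mix}, the new mean for $S^r(0)=0$ is $\mathcal E+\alpha'$. So Assumption~\ref{a:ni} holds at visit $r$. At any other visit $j$, the quantities \eqref{eq:mom} are unchanged, since $J^j_+=\{j\}$.

It remains to find such solutions when Assumption~\ref{a:rel}(a) fails. Let $q$ be as in the preceding proof. If $\beta(l_0)=0$ for some $l_0$, choose $l_1\ne l_0$. Add $\epsilon$ to $\pi(l_1,a)$, subtract $\epsilon q(l_1\mid a)/q(l_0\mid a)$ from $\pi(l_0,a)$, and subtract $\epsilon\beta(l_1)$ from $\alpha(l_1)$. This is a solution with a different score.

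If $\beta$ never vanishes, there is a nonzero pair of functions $(c_0,c_1)$ of $l$ such that $d=c_0+c_1\pi$ satisfies $\sum_lq(l\mid a)d(l,a)=0$ for all $a$. Then
\[
\pi'=\pi+\epsilon d,\qquad\beta'=\beta/(1+\epsilon c_1),\qquad\alpha'=\alpha-\epsilon c_0\beta'
\]
is a solution. If $d\ne0$, the score changes. If $d=0$, then $c_1\ne0$ at some $l$, and there $\alpha+\beta$ changes by $-\epsilon\beta'(c_0+c_1)=-\epsilon\beta'c_1(1-\pi)\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
The estimator is a rational function of the sample means of finitely many cell indicators and their products with outcomes. At the population values, all conditioning cells have positive probability. Each least squares problem has full column rank there and returns the true value, by the proof of Theorem~\ref{thm:mono}. The central limit theorem and the delta method now apply.
\end{proof}

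\section*{S2: Technical details for Section~\ref{sec:nonmono}}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
By passing to each coordinate marginal, we may assume that $u=1$. Let $\tau_d$ denote translation by $d$. We first prove two facts about finite-dimensional spaces $U$ and $U'$ of finite signed measures on $\mathbb R$.

\emph{Fact 1. The set of $d$ such that $\tau_d\nu\in U'$ for some $\nu\in U$ with $\nu(\mathbb R)\ne0$ is countable.}
Let $n=\dim U+\dim U'$, and let $f=(f_1,\ldots,f_n)$ list the Fourier transforms of bases of $U$ and $U'$. If the set were uncountable, it would contain $d_0,\ldots,d_n$ that are linearly independent over $\mathbb Q$, with corresponding measures $\nu_j$. On an interval around zero, no $\widehat\nu_j$ vanishes, and
\[
e^{i\omega d_j}=\widehat{\tau_{d_j}\nu_j}(\omega)\big/\widehat\nu_j(\omega)=R_j\{f(\omega)\},
\]
where $R_j$ is a ratio of linear forms in $n$ variables. Any $n+1$ rational functions in $n$ variables are algebraically dependent. So some nonzero polynomial vanishes at $(e^{i\omega d_0},\ldots,e^{i\omega d_n})$ for every $\omega$ in the interval. Its monomials are exponentials with distinct frequencies, and these are linearly independent on any interval. This is a contradiction.

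\emph{Fact 2. If $U\ne\{0\}$ and $\tau_dU=U$, then $d=0$.}
Let $\chi$ be the characteristic polynomial of $\tau_d$ on $U$. By the Cayley--Hamilton theorem, $\chi(e^{i\omega d})\widehat\nu(\omega)=0$ for all $\nu\in U$. If $d\ne0$, the first factor has isolated zeros. Continuity then gives $\widehat\nu=0$, so $U=\{0\}$.

We now turn scale into location. Let $\Lambda(\nu,\nu')$ be the image under $(y,y')\mapsto\log|y-y'|$ of the restriction of $\nu\otimes\nu'$ to $\{y\ne y'\}$. This map is bilinear, so $U=\operatorname{span}\Lambda(V,V)$ and $U'=\operatorname{span}\Lambda(V',V')$ are finite-dimensional. For $\gamma(y)=b+\sigma y$,
\[
\Lambda(\gamma\nu,\gamma\nu')=\tau_{\log\sigma}\Lambda(\nu,\nu').
\]
Also, $\Lambda(\nu,\nu)$ has positive mass when $\nu$ is a nondegenerate probability measure.

For (a), Fact~1 applied to $U$ and $U'$ leaves countably many values of $\sigma$. For each of them, Fact~1 applied to the dilate of $V$ by $\sigma$ and to $V'$ leaves countably many values of $b$. For (b), we have $\tau_{\log\sigma}U=U$, so $\sigma=1$ by Fact~2. Then $\tau_bV=V$, so $b=0$.
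\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Taking $f_{1-z}=0$ in Assumption~\ref{a:rel2}(ii) shows the following.
\begin{itemize}
\item[$(*)$] For each $z$, the functions $p_z(g,h\mid\cdot)$, $g\in\mathcal G$, $h\in\mathcal H_z(g_z)$, are linearly independent on every set of positive probability. In particular, each is positive almost everywhere.
\end{itemize}
Let $P'$ satisfy Assumptions~\ref{a:ign} and~\ref{a:ls} and have the same observed distribution as $P$. Primes denote its components; if a pair $(g,h)$ has probability zero under $P'$, choose $F'_z(g,h)$ arbitrarily. We treat two cases together: (I) $P'$ satisfies Assumption~\ref{a:rel2}; (II) $\mathcal G'\subseteq\mathcal G$. Steps 1--3 show that $Q'=Q^\theta$ for some $\theta\in\Theta$.

\emph{Step 1: location and scale.}
Fix $z$, $u\ge1$ and $h\in\mathcal H_z(u)$. Let $m$ and $m'$ be the numbers of types with $g_z=u$ in $\mathcal G$ and $\mathcal G'$. Let $V$ and $V'$ be the spans of the corresponding laws $F_z(g,h)$ and $F'_z(g,h)$, so that $\dim V=m$. Let $\gamma_a\in\Gamma_u$ have coefficients $b^r_z(u,h,a)$ and $\sigma^r_z(u,h,a)$, and put
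\[
\nu_a=\sum_{g:\,g_z=u}p_z(g,h\mid a)F_z(g,h).
\]
The observed measure $\Pr(T=u,\bar L^u=h,\bar Y^u\in\cdot\mid Z=z,A=a)$ equals both $\gamma_a\nu_a$ and $\gamma'_a\nu'_a$. So $\delta_a=(\gamma'_a)^{-1}\gamma_a$ maps $\nu_a$ into $V'$. By $(*)$ and Assumption~\ref{a:ls}, $\nu_a$ is a positive multiple of a nondegenerate probability measure. By Lemma~\ref{lem:rigid}(a), $\delta_a$ takes countably many values outside a null set.

Let $\delta$ be a value taken with positive probability. By $(*)$, the measures $\nu_a$ with $\delta_a=\delta$ span $V$. Hence $\delta V\subseteq V'$, and $m\le\dim V'\le m'$. We also have $m'\le m$, by symmetry in case (I) and by inclusion in case (II). Therefore $m'=m$ and $\delta V=V'$. By Lemma~\ref{lem:rigid}(b), only one $\delta$ has this property, so $\delta_a=\delta$ almost everywhere.

On $\{T(z)=u,H(z)=h\}$, replace the error vector of $P'$ by its image under $\delta^{-1}$. We may then assume that $\gamma'_a=\gamma_a$, $V'=V$ and
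\begin{equation}\label{eq:bases}
\sum_{g\in\mathcal G':\,g_z=u}p'_z(g,h\mid a)F'_z(g,h)=\sum_{k\in\mathcal G:\,k_z=u}p_z(k,h\mid a)F_z(k,h).
\end{equation}
Both sides are expansions in bases of $V$. So there is an invertible matrix $M_{z,u,h}$, not depending on $a$, such that
\begin{equation}\label{eq:M}
p'_z(g,h\mid a)=\sum_{k\in\mathcal G:\,k_z=u}M_{z,u,h}(g,k)\,p_z(k,h\mid a).
\end{equation}

\emph{Step 2: comparing the arms.}
Fix $g\in\mathcal G'$ with $g_0,g_1\ge1$. For $k\in\mathcal G$, let $f_z(k,h)=M_{z,g_z,h}(g,k)$ if $k_z=g_z$, and $f_z(k,h)=0$ otherwise. Summing \eqref{eq:M} over $h$ gives
\[
\E_P[f_z\{G,H(z)\}\mid A=a]=p'(g\mid a),\qquad z=0,1.
\]
By Assumption~\ref{a:rel2}(ii), $f_1(k,h)=f_0(k,h')$ for all $k,h,h'$. If $k\ne g$, one of these is zero by definition, so both are. The rows of an invertible matrix are nonzero. Hence $g\in\mathcal G$, and $f_z(g,h)$ is a nonzero constant $1+\theta_g$ that does not depend on $z$ or $h$. Thus
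\begin{equation}\label{eq:scale}
p'_z(g,h\mid a)=(1+\theta_g)p_z(g,h\mid a),\qquad \theta_g>-1.
\end{equation}

It follows that $\mathcal G$ and $\mathcal G'$ agree except possibly at $(0,0)$. In case (II), this is because $m'=m$ for all $z$ and $u\ge1$. In case (I), the types with $g_0,g_1\ge1$ agree by symmetry, and $m'=m$ then accounts for the types $(t,0)$ and $(0,s)$.

\emph{Step 3: early deaths.}
Fix $z$, $u\ge1$ and $h$ again, and let $k$ be the pair with $k_z=u$ and $k_{1-z}=0$. Taking total masses in \eqref{eq:bases} and using \eqref{eq:scale},
\begin{equation}\label{eq:edge}
p'_z(k,h\mid a)=p_z(k,h\mid a)-\sum_{g\in\mathcal G:\,g_z=u,\ g\ne k}\theta_g\,p_z(g,h\mid a).
\end{equation}
If $k\notin\mathcal G$, both terms involving $k$ are zero. Then $(*)$ forces every $\theta_g$ in the sum to vanish, and \eqref{eq:bases} gives $F'_z(g,h)=F_z(g,h)$. If $k\in\mathcal G$, substitute \eqref{eq:scale} and \eqref{eq:edge} into \eqref{eq:bases} and compare coefficients using $(*)$. This gives
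\[
F'_z(k,h)=F_z(k,h),\qquad(1+\theta_g)F'_z(g,h)-\theta_gF'_z(k,h)=F_z(g,h).
\]

Now sum \eqref{eq:edge} over $h$, $u$ and $z$. The probabilities of all types add to one, so
\[
p'((0,0)\mid a)=p((0,0)\mid a)+\sum_{g\in\mathcal G:\,g_0,g_1\ge1}\theta_g\,p(g\mid a).
\]
If $(0,0)\in\mathcal G$, the right side is not identically zero by $(*)$, so $(0,0)\in\mathcal G'$. Suppose that $(0,0)\notin\mathcal G$. In case (II), the left side is zero, so all $\theta_g$ vanish by $(*)$. In case (I), the identity reads
\[
p'((0,0)\mid a)=\sum_g\frac{\theta_g}{1+\theta_g}\,p'(g\mid a),
\]
and $(*)$ for $P'$ forces $(0,0)\notin\mathcal G'$ and all $\theta_g=0$.

We have shown that $\mathcal G'=\mathcal G$, that $\theta_g=0$ outside $\mathcal R$, and that the components of $P'$ are given by \eqref{eq:th1}--\eqref{eq:th3}. They are nonnegative, so $\theta\in\Theta$ and $Q'=Q^\theta$.

\emph{Step 4: every $\theta\in\Theta$ occurs.}
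The sum $\sum_hp^\theta_z(g,h\mid a)$ is the same for $z=0,1$, and it defines a probability distribution on $\mathcal G$. Draw $A$, and then $G$ from this distribution. Independently for the two arms, draw $H(z)$ with probabilities proportional to $p^\theta_z(G,\cdot\mid A)$, and $\bar\varepsilon(z)$ from $F^\theta_z\{G,H(z)\}$. Define the outcomes using $b$ and $\sigma$, and draw $Z$ from its law given $A$. This law satisfies Assumptions~\ref{a:ign} and~\ref{a:ls}. The terms in $\theta$ cancel in every $\nu_a$, so the observed distribution is that of $P$.

Assumption~\ref{a:rel2}(i) holds because \eqref{eq:th1} is an invertible change of basis. For (ii), note that $\E_\theta[f_z\{G,H(z)\}\mid A]=\E_P[\tilde f_z\{G,H(z)\}\mid A]$, where $\tilde f_z(g,h)=f_z(g,h)$ for $g\notin\mathcal R$ and
\[
\tilde f_z(g,h)=(1+\theta_g)f_z(g,h)-\theta_g\bigl\{f_z(g^{[z]},h)+f_z(g^{[1-z]},\varnothing)-f_z((0,0),\varnothing)\bigr\}
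\]
for $g\in\mathcal R$. If the two conditional means agree with positive probability, then $\tilde f_1(g,h)=\tilde f_0(g,h')$ throughout. So $f_1(g,h)=f_0(g,h')$ for $g\notin\mathcal R$. The braces therefore have the same value in both arms, and the equality extends to $g\in\mathcal R$. Taking $f_0=0$ shows also that every type in $\mathcal G$ has positive probability. Thus (ii) holds.

\emph{Step 5: the estimands.}
The products $p^\theta_zF^\theta_z$ are affine in $\theta$, and hence so are $Q^\theta$ and the estimands. The moment conditions in Assumption~\ref{a:ls} keep them finite. Types with $g_0\wedge g_1=0$ contribute nothing to $\Delta^{\rm gua}$, and the terms in $Y^0$ cancel between the arms. For $g\in\mathcal R$, the product $p_zF_z$ changes by $\theta_gp_z(g,h\mid a)F_z(g^{[z]},h)$. Integrating the weighted outcomes against this measure gives \eqref{eq:slope}.
\end{proof}

In the setting of Remark~\ref{rem:disc}, $\delta_a$ is the identity from the start. The proof then uses $(*)$ and Assumption~\ref{a:rel2}(ii) only on sets of probability one, and Step~4 preserves the weaker form of (ii) in the same way.

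\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If $\mathcal R=\emptyset$, the identified set is $\{Q\}$. If $S^1(1)\ge S^1(0)$, no type $(t,0)$ with $t\ge1$ occurs, so $\mathcal R=\emptyset$. The reverse inequality excludes the types $(0,s)$ with $s\ge1$.

(b) For $\theta\ge0$, the expressions \eqref{eq:th1} and \eqref{eq:th3} are nonnegative, and so is \eqref{eq:th2} if $\theta$ is small. Hence $\Theta$ contains $[0,\epsilon]^{\mathcal R}$ for some $\epsilon>0$. The claims follow from \eqref{eq:th1} and \eqref{eq:slope}.

(c) Irreducibility is unaffected by the change of error vector in Step~1, which applies one bijection to both laws being compared. Suppose that $Q$ and $Q^\theta$ are both irreducible, and let $g\in\mathcal R$. If $\theta_g>0$, then \eqref{eq:th1} gives
\[
F^\theta_z(g,h)\ge\frac{\theta_g}{1+\theta_g}F^\theta_z(g^{[z]},h)
\]
for all $z$ and $h$, contradicting the irreducibility of $Q^\theta$. If $\theta_g<0$, then $F^\theta_z(g,h)\ge0$ gives $F_z(g,h)\ge|\theta_g|F_z(g^{[z]},h)$ for all $z$ and $h$, contradicting that of $Q$. Hence $\theta=0$.
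\end{proof}

\end{document}
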